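# Convergent expansions for phase shifts in coherent excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase shift imprinted on an atomic state by an off-resonant pulse is commonly computed by adiabatic elimination or by superadiabatic iteration. Both lead to series that in general diverge, which limits the accuracy attainable for a given pulse. We show that the terms of either expansion determine the exact phase and population, and we rearrange them into a convergent formula with an explicit error bound. For analytic pulses, including the Gaussian and the hyperbolic secant, the formula built from adiabatic elimination holds at every detuning and Rabi frequency, with any number of additional states and with population loss. With $N\ge|\Delta|T$ terms, where $\Delta$ is the detuning and $T$ the pulse width, its error is at most $C\exp[-cN^{\kappa}(1+|\Delta|T)^{1-\kappa}]$. The exponent $\kappa$ is fixed by the domain of analyticity of the pulse, and we prove that it is optimal for formulas that use the same terms. In the adiabatic regime a number of terms proportional to $\Delta T$ gives an error $O(e^{-\mu\Delta T})$ for any prescribed $\mu$, whereas optimal truncation stops at one fixed value of $\mu$.

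## I. Introduction

An off-resonant laser pulse can change the phase of an atomic state while leaving its population almost intact. This effect underlies dynamic phase gates, and it causes errors in other gates whenever the field couples to spectator states. In both cases one needs the phase accurately, preferably in terms of simple integrals over the pulse shape.

Torosov and Vitanov [1] compared three formulas of this kind. They found that adiabatic elimination (AE) needs a very large detuning and fails when the peak Rabi frequency exceeds it. The adiabatic phase performed much better. One superadiabatic correction brought the error in their numerical examples below $10^{-4}$, except near resonance.

Higher orders are available, both for AE [2] and for the superadiabatic iteration [3], but the iteration generally diverges [3,4]. For analytic Hamiltonians, truncation at an order proportional to $\Delta T$ leaves an error $O(e^{-c\Delta T})$, with $c$ fixed by the pulse [5,6]. The leading exponentially small term is known for a family of two-state models [7]. Hyperasymptotic methods [8] go further, but they need the complex turning points and their connection data as additional input. The Dyson series converges, but it consists of nested oscillatory integrals of growing dimension.

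The closest earlier results concern Borel summation of WKB series for scalar second-order equations [9–11]. Dunster, Lutz and Schäfke [9] and Nemes [10] obtained convergent factorial series away from Stokes curves. In Ref. [10] the large parameter must have a positive real part, and the error bound decreases as a power of the number of terms. A lossless two-state system followed along the whole real time axis has a purely imaginary parameter, so these theorems do not cover it.

In this paper we derive a convergent formula for the physical amplitude that uses only the AE integrals. We first show that these integrals fix the Taylor coefficients of a function whose Fourier transform gives the exact amplitude (Sec. III). We then construct the formula and bound its error for all detunings (Sec. IV). The same construction sums the superadiabatic expansion (Sec. V) and covers additional states and dissipation (Sec. VI). Finally, we prove a matching lower bound (Sec. VII).

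The summation device, a conformal map of the Borel plane, is standard [12]. Our contribution is the proof that it applies to this problem at real detunings, together with the sharp rate of convergence.

## II. Background

We set $\hbar=1$ and measure time in units of the pulse width $T$. The probability amplitudes obey $i\dot{\mathbf b}=\mathbf H\mathbf b$, with

$$
\mathbf H(t)=\begin{bmatrix}0&u(t)\\ v(t)&\Delta+W(t)\end{bmatrix},\qquad u(t)=v(t^*)^\dagger . \tag{1}
$$

The column $v$ contains the couplings of state 1 to the other states, and $\Delta$ is a constant detuning common to these states. The matrix $W$ contains their detuning offsets, mutual couplings and loss rates. We assume $(W-W^\dagger)/2i\le0$ for real $t$, so that there is no gain. A lossless two-state system has $v=\Omega(t)/2$ and $W=0$.

The system starts in state 1 at $t=-\infty$, and we seek

$$
a=b_1(+\infty)=\sqrt{P_1}\,e^{i\phi}. \tag{2}
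$$

An approximation to $a$ with error $\varepsilon<|a|$ gives $\phi$, modulo $2\pi$, to within $\arcsin(\varepsilon/|a|)$.

For $R>0$ and $0<\beta<\pi/2$ we introduce the region between the two branches of a hyperbola, familiar from sinc approximation [13],

$$
\mathcal D=\{R\sinh\zeta:|\mathrm{Im}\,\zeta|<\beta\}
=\{s:(\mathrm{Im}\,s)^2<R^2\sin^2\beta+(\mathrm{Re}\,s)^2\tan^2\beta\}. \tag{3}
$$

We call the system *admissible* if $v$ and $W$ are analytic in $\tfrac12\mathcal D$ and satisfy there

$$
\|v(t)\|\le g\,e^{-|\mathrm{Re}\,t|/\tau},\qquad \|W(t)\|\le W_0 . \tag{4}
$$

The Gaussian pulse $\Omega_0e^{-t^2}$ is admissible for any $\beta<\pi/4$ and any $R$. The pulse $\Omega_0\,\mathrm{sech}\,t$ is admissible for any $\beta<\pi/2$ and $R\le\pi$. In both cases $g$ is proportional to $\Omega_0$.

We use the abbreviations

$$
p=\frac{\pi}{2\beta},\qquad \kappa=\frac1{1+p},\qquad K=1+g+W_0 . \tag{5}
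$$

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $R,\beta,\tau$ and may change from line to line.

## III. Adiabatic elimination

### A. Expansion to all orders

Let $\mathbf b_e$ collect the amplitudes of the states other than 1. The ratio $r=\mathbf b_e/b_1$ obeys $i\dot r=v+(\Delta+W)r-r(ur)$. The substitution $r=\sum_n r_n\Delta^{-n}$ gives

$$
r_1=-v,\qquad r_{n+1}=i\dot r_n-Wr_n+\sum_{j=1}^{n-1}r_j\,(u\,r_{n-j}). \tag{6}
$$

By Cauchy's estimates, each $r_n$ and its derivatives decay exponentially on the real axis.

Let $r^{[n]}$ be the sum of the first $n$ terms. The vector $\exp(-i\int_{-\infty}^t ur^{[n]}dt')\,(1,r^{[n]})^T$ satisfies the Schrödinger equation up to a residual whose norm has time integral $O(|\Delta|^{-n})$. The exact propagator has norm at most 1 for $\mathrm{Im}\,\Delta\le0$. Duhamel's formula therefore gives, as $|\Delta|\to\infty$ in this half-plane,

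$$
a\sim\exp\Big(i\sum_{n\ge1}\frac{\phi_n}{\Delta^n}\Big),\qquad
\phi_n=-\int_{-\infty}^{\infty}u\,r_n\,dt . \tag{7}
$$

Each $\phi_n$ is a single, nonoscillatory integral of a polynomial in the couplings and their derivatives.

For two states and a real pulse, $\phi_2=\phi_4=0$ and

$$
\phi_1=\int v^2dt,\quad \phi_3=\int(\dot v^2-v^4)\,dt,\quad
\phi_5=\int(\ddot v^2-10v^2\dot v^2+2v^6)\,dt . \tag{8}
$$

The first two are the AE terms of Ref. [1]. These integrals are also the conserved quantities of Zakharov and Shabat [14].

We convert the $\phi_n$ into numbers $A_n$ by the formal identity

$$
\exp\Big(\sum_{n\ge1}i^{n+1}\phi_nx^n\Big)=1+\sum_{n\ge0}A_nx^{n+1}, \tag{9}
$$

so that $a\sim1+\sum_nA_n(i\Delta)^{-n-1}$. Each $A_n$ is a polynomial in $\phi_1,\dots,\phi_{n+1}$.

### B. Integral representation

Let $U(t,t')$ be the propagator generated by $W$ alone, and put $G(t,t')=u(t)U(t,t')v(t')$. Exact elimination of $\mathbf b_e$ gives

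$$
\dot b_1(t)=-\int_{-\infty}^tG(t,t')\,e^{-i\Delta(t-t')}\,b_1(t')\,dt' .
$$

We solve this equation by iteration. The $m$th term of $a$ is an integral over $t_1'<t_1<\dots<t_m'<t_m$. For $\mathrm{Im}\,\Delta\le0$ it is absolutely convergent and bounded by $(2g\tau)^{2m}/(2m)!$.

We change to the variables $\sigma_j=\sum_{l\le j}(t_l-t_l')$ and $x_j=t_j-\sigma_j=t_j'-\sigma_{j-1}$. The Jacobian is 1, and the ordering of the times becomes $0=\sigma_0<\dots<\sigma_m$ and $x_1<\dots<x_m$. With $s=\sigma_m$ we obtain

$$
a=1+\int_0^\infty A(s)\,e^{-i\Delta s}\,ds, \tag{10}
$$

$$
A(s)=\sum_{m\ge1}(-1)^m\int d^{m-1}\sigma\int d^mx\,\prod_{j=1}^mG(x_j+\sigma_j,\,x_j+\sigma_{j-1}), \tag{11}
$$

where both integrations run over the ordered variables.

The function $A(s)$ does not depend on $\Delta$. It is the amplitude for spending a total time $s$ outside state 1. Representations like (10) are known in scattering theory [14] and in the theory of residence times [15]. We need two quantitative properties of $A$.

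### C. Decay on the real axis

Consider the equation

$$
\partial_\sigma\psi=-iW(x+\sigma)\psi-v(x+\sigma)J,\qquad
J(x,\sigma)=\int_{-\infty}^xu(x'+\sigma)\psi(x',\sigma)\,dx', \tag{12}
$$

with $\psi(x,0)=v(x)$. Choose $y\ge0$ such that $e^{\pm yt}v(t)$ are square integrable. The Cauchy–Schwarz inequality gives

$$
e^{-yx}|J|\le\|v\|_2\,\Big(\int_{-\infty}^xe^{-2yx'}\|\psi\|^2dx'\Big)^{1/2}.
$$

Hence the right-hand side of Eq. (12) is a bounded operator in the norm $\|e^{-yx}\psi\|_2$, and $e^{-yx}J\to0$ as $x\to-\infty$. Iteration in the term $vJ$ converges in this norm and reproduces Eq. (11) term by term, in the form

$$
A(s)=-\int u(x+s)\,\psi(x,s)\,dx .
$$

Since $W$ has no gain and $\psi^\dagger v=\partial_xJ^*$, an integration by parts yields

$$
\frac{d}{d\sigma}\|e^{-yx}\psi\|_2^2\le-\int e^{-2yx}\,\partial_x|J|^2\,dx\le0 .
$$

Consequently

$$
|A(s)|\le e^{-ys}\,\|e^{yt}v\|_2\,\|e^{-yt}v\|_2\qquad(s\ge0). \tag{13}
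$$

The choice $y=1/(2\tau)$ gives

$$
|A(s)|\le\tfrac43\,g^2\tau\,e^{-s/2\tau}. \tag{14}
$$

This bound is only quadratic in the field, however strong the pulse.

### D. Analytic continuation

For $|\gamma|<\beta$ let $\Sigma_\gamma$ be the strip

$$
|\mathrm{Im}\,s-\mathrm{Re}\,s\,\tan\gamma|<R\sin\beta\,\sqrt{1-\tan^2\gamma/\tan^2\beta}.
$$

Its edges are the two tangents of slope $\tan\gamma$ to the hyperbola in Eq. (3), so $\Sigma_\gamma\subset\mathcal D$.

These strips cover $\mathcal D$. A point with $|\mathrm{Im}\,s|<|\mathrm{Re}\,s|\tan\beta$ lies on the axis of one of them. Any other point of $\mathcal D$ lies in the strip that touches the nearer branch of the hyperbola at the same value of $\mathrm{Re}\,s$.

For $s\in\Sigma_\gamma$ we define

$$
A^\gamma(s)=\sum_{m\ge1}(-e^{i\gamma})^m s^{m-1}\int d^{m-1}\eta\int d^mx\,
\prod_{j=1}^mG(x_je^{i\gamma}+\eta_js,\;x_je^{i\gamma}+\eta_{j-1}s), \tag{15}
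$$

where $-\tfrac12=\eta_0<\dots<\eta_m=\tfrac12$ and the $x_j$ are real and ordered. For $\gamma=0$ and $s>0$ this is Eq. (11). All arguments of $G$ lie in the convex set $\tfrac12\Sigma_\gamma$, where $G$ is analytic.

The product of the norms of the $m$ propagators is at most $e^{W_0|s|}$. Each factor $u$ or $v$ is at most $g\exp[-\max(|x_j|\cos\gamma-|s|/2,\,0)/\tau]$. The square of this function has integral at most $E=g^2(|s|+\tau)/\cos\beta$. The two orderings supply the factors $1/(m-1)!$ and $1/m!$. Thus the series converges locally uniformly, and

$$
|A^\gamma(s)|\le e^{W_0|s|}\sum_{m\ge1}\frac{E^m|s|^{m-1}}{m!\,(m-1)!}\le E\,e^{W_0|s|+2\sqrt{E|s|}} .
$$

It remains to check that $A^\gamma$ and $A^{\gamma'}$ agree. Take $|s|$ small and fix the $\eta_j$. The functions $f_j(t)=G(t+\eta_js,\,t+\eta_{j-1}s)$ are then analytic and exponentially decaying on the closed double sector between the two integration lines.

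The $x$ integral, with its factor $e^{im\gamma}$, equals $I_m(+\infty)$, where $I_0=1$ and $I_j(t)=\int_{-\infty}^tf_jI_{j-1}\,dt'$. By induction and Cauchy's theorem, each $I_j$ is bounded and analytic on the double sector. Neither $I_j$ nor its limit depends on the direction in which infinity is approached. So $A^\gamma=A^{\gamma'}$ near $s=0$, and hence on the convex set $\Sigma_\gamma\cap\Sigma_{\gamma'}$.

We conclude that $A$ is analytic in $\mathcal D$, with $|A(s)|\le M(|s|)$ and

$$
M(S)=\frac{g^2(S+\tau)}{\cos\beta}\exp\Big[W_0S+\frac{g(2S+\tau)}{\sqrt{\cos\beta}}\Big]. \tag{16}
$$

Finally, we let $\Delta\to-i\infty$ in Eq. (10) and apply Watson's lemma. Comparison with Eqs. (7) and (9) gives

$$
A^{(n)}(0)=A_n . \tag{17}
$$

The AE integrals therefore determine $A(s)$, and with it the exact amplitude at every detuning.

## IV. Convergent expansion

### A. Construction

The region $\mathcal D$ is mapped conformally onto the unit disk by

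$$
z(s)=\tanh\Big(\frac p2\,\mathrm{arsinh}\frac sR\Big),\qquad
s(z)=R\sinh\Big(\frac2p\,\mathrm{artanh}\,z\Big). \tag{18}
$$

We re-expand the Taylor series of $A$ in powers of $z$,

$$
\sum_{n\ge0}\frac{A_n}{n!}\,s(z)^n=\sum_{n\ge0}c_nz^n . \tag{19}
$$

The coefficients $c_0,\dots,c_{N-1}$ follow from $\phi_1,\dots,\phi_N$ by finitely many algebraic operations. Our approximation is

$$
\boxed{\;a_N=1+\sum_{n=0}^{N-1}c_nF_n(\Delta),\qquad F_n(\Delta)=\int_0^Lz(s)^n\,e^{-i\Delta s}\,ds.\;} \tag{20}
$$

The endpoint $L$ is chosen below. For given $R,\beta,L$, the functions $F_n$ are the same for all pulses.

Let $\delta_N(s)=A(s)-\sum_{n<N}c_nz(s)^n$. The Taylor coefficients of $s(z)$ are nonnegative, so $|s|\le S$ on the circle $|z|=z(S)$. Cauchy's inequality gives $|c_n|\le M(S)/z(S)^n$. Therefore

$$
|\delta_N(s)|\le M(S)\,\frac{q^N}{1-q}\qquad\text{whenever}\quad q=\frac{|z(s)|}{z(S)}<1 . \tag{21}
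$$

We also need a simpler form of this bound in the sector $|\arg s|\le\beta/2$. Write $s=R\sinh\zeta$ and $X=1+2|s|/R$. The identity $\tan\arg s=\coth(\mathrm{Re}\,\zeta)\tan(\mathrm{Im}\,\zeta)$ gives $|\mathrm{Im}\,\zeta|\le\beta/2$. The inequality $\sinh\mathrm{Re}\,\zeta\le|s|/R$ gives $e^{\mathrm{Re}\,\zeta}\le X$. Hence

$$
1-|z|^2=\frac{\cos(p\,\mathrm{Im}\,\zeta)}{|\cosh(p\zeta/2)|^2}\ge\frac{X^{-p}}{\sqrt2}.
$$

We choose $S$ so that $z(S)=q=|z|^{1/2}$. Then $1-q\ge(1-|z|^2)/4\ge X^{-p}/6$, and $S\le\frac R2[2/(1-q)]^{1/p}\le6RX$. Equations (16) and (21) now give

$$
|\delta_N(s)|\le g^2\exp\big(kX-\tfrac16NX^{-p}\big),\qquad k=CK\ge1 . \tag{22}
$$

This includes the case $N=0$, in which $\delta_0=A$.

### B. Arbitrary detuning

Let $0<L<S$ and $q=z(L)/z(S)$. We use Eq. (21) on $[0,L]$ and Eq. (14) beyond $L$. For every admissible system, every real $\Delta$ and every $N$, we find

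$$
|a-a_N|\le L\,M(S)\,\frac{q^N}{1-q}+\frac83\,g^2\tau^2e^{-L/2\tau}. \tag{23}
$$

All quantities in this bound are explicit.

To extract the rate, put $X_L=(N/12k)^\kappa$ and $L=\frac R2\max(X_L-1,0)$. By Eq. (22), the interval $[0,L]$ contributes at most $Lg^2e^{-kX_L}$ to the error. Adding the last term of Eq. (23), we obtain

$$
|a-a_N|\le Cg^2\exp[-c\,(N/K)^\kappa]\qquad\text{for all real }\Delta . \tag{24}
$$

The convergence is uniform in the detuning and includes exact resonance. An error $\varepsilon$ requires at most $CK\ln^{1+p}(2+g^2/\varepsilon)$ terms. Up to logarithms, this number is linear in the peak Rabi frequency. Thus the AE terms suffice even for $\Omega_0\gg|\Delta|$, where their direct sum is useless.

### C. Large detuning

For large $\Delta>0$ we integrate in Eq. (20) along the whole ray $\arg s=-\beta/2$. For $\Delta<0$ we use the mirror ray. Put $D=\frac12R|\Delta|\sin(\beta/2)$, so that $|e^{-i\Delta s}|=e^{-D(X-1)}$ on the ray, and assume $D\ge2k$.

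The exact integral (10) may be taken along the same ray. Indeed, Eq. (22) with $N=0$ shows that the ray integral is analytic in the half-plane $\mathrm{Re}(i\Delta e^{-i\beta/2})>2k/R$. By Cauchy's theorem it equals the integral (10) for large negative imaginary $\Delta$. The equality extends to the intersection of this half-plane with $\mathrm{Im}\,\Delta<0$, and by continuity to the real $\Delta$ considered here.

Equation (22) then gives

$$
|a-a_N|\le\frac R2\,g^2e^{k}\int_1^\infty\exp\big[-\tfrac12D(X-1)-\tfrac16NX^{-p}\big]\,dX .
$$

We keep a factor $e^{-D(X-1)/4}$ for the integration and bound the rest of the exponent, $\frac14D(X-1)+\frac16NX^{-p}$, from below. For $X\le2$ it is at least $2^{-p}N/6$. For $X\ge2$ it is at least

$$
\tfrac18\,(DX+NX^{-p})\ge\tfrac18\,(DX)^{1-\kappa}(NX^{-p})^\kappa=\tfrac18\,N^\kappa D^{1-\kappa}.
$$

For $N\ge|\Delta|\ge CK$ with a sufficiently large $C$, both lower bounds exceed $2k$, and the factor $e^k$ is absorbed. Hence

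$$
|a-a_N|\le Cg^2\exp(-c\,N^\kappa|\Delta|^{1-\kappa}). \tag{25}
$$

At fixed $N$ this version of $a_N$ reproduces the AE expansion through order $\Delta^{-N}$, because $\delta_N(s)=O(s^N)$.

We combine Eq. (24) for $|\Delta|<CK$ with Eq. (25) for $|\Delta|\ge CK$. For every admissible system and every real detuning,

$$
\boxed{\;|a-a_N|\le Cg^2\exp[-c\,N^\kappa(1+|\Delta|)^{1-\kappa}]\qquad(N\ge|\Delta|),\;} \tag{26}
$$

where $c$ now depends also on an upper bound for $K$.

### D. Examples

***Gaussian pulse.*** For $\Omega=\Omega_0e^{-t^2}$ all the $\phi_n$ are Gaussian moments and have closed forms. For instance,

$$
\phi_1=\frac{\sqrt{2\pi}}8\Omega_0^2,\qquad
\phi_3=\frac{\sqrt{2\pi}}8\Omega_0^2-\frac{\sqrt\pi}{32}\Omega_0^4 . \tag{27}
$$

It is convenient to use the limiting angle $\beta=\pi/4$ with $R=2$. Then $s=2z/\sqrt{1-z^2}$, and Eqs. (18) and (19) become

$$
z(s)=\frac{s}{\sqrt{s^2+4}},\qquad
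c_n=\sum_{0\le j\le n/2}\binom{n/2-1}{j}\frac{2^{n-2j}A_{n-2j}}{(n-2j)!}. \tag{28}
$$

The limiting angle needs a separate justification. The part of $\mathcal D$ with $|s|\le S$ lies in a region $\mathcal D'$ of the form (3) with $R'\sin\beta'=2$ and $1-\tan^2\beta'=2/(S^2+2)$. In $\frac12\mathcal D'$, Eq. (4) holds with $g=e^{5/4}\Omega_0/2$ and $\tau=\sqrt{1+S^2/2}$. Equation (21) therefore remains valid, with $M(S)=C\Omega_0^2(1+S)e^{C\Omega_0(1+S)}$ and an absolute constant $C$.

On the real axis, Eq. (13) with $y=s$ gives $|A(s)|\le\phi_1e^{-s^2/2}$. We take $L=\sqrt2\,N^{1/4}$ and $S=2N^{1/3}$, so that $q^2=(1+N^{-2/3})/(1+2N^{-1/2})$. Then $q^N\le\exp(1-\sqrt N+\frac12N^{1/3})$ and $(1-q)^{-1}\le6\sqrt N$. As in Eq. (23), we find

$$
|a-a_N|\le\Omega_0^2\exp\big[-\sqrt N+C(1+\Omega_0)N^{1/3}\big] \tag{29}
$$

for all $\Omega_0$ and all real $\Delta$. Equations (20) and (28) thus give a convergent solution of the Gaussian model, whose transition probability is usually treated by approximate methods [16].

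***Hyperbolic secant pulse.*** For $\Omega=\Omega_0\,\mathrm{sech}\,t$, Eq. (26) holds with any $\kappa<\frac12$. The Rosen–Zener solution [17], $a={}_2F_1(\frac12\Omega_0,-\frac12\Omega_0;\frac12+\frac i2\Delta;1)$, provides an independent check of Eq. (17). Expressing each reciprocal Pochhammer symbol through a beta integral, we recover Eq. (10) with

$$
A(s)=-\tfrac12\Omega_0^2\,e^{-s}\,{}_2F_1\big(1+\tfrac12\Omega_0,\,1-\tfrac12\Omega_0;\,2;\,1-e^{-2s}\big). \tag{30}
$$

Its expansion gives $A(0)=-\phi_1$, $A'(0)=\phi_1^2/2$ and $A''(0)=\phi_3-\phi_1^3/6$, with $\phi_1=\Omega_0^2/2$ and $\phi_3=-\Omega_0^2(\Omega_0^2-2)/12$. This agrees with Eqs. (8) and (9).

In the weak-field limit, $A(s)\approx-\frac12\Omega_0^2\,s/\sinh s$ has poles at $s=\pm i\pi$. The AE terms then behave as $n!/(\pi\Delta)^n$, and the smallest is of order $e^{-\pi\Delta}$, up to powers of $\Delta$. The error of Eq. (20) continues to zero below this level.

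## V. Superadiabatic phase

We now apply the construction in the adiabatic basis, which is the better starting point when $\Omega_0$ and $\Delta$ are both large. Consider two lossless states with $\Delta>0$ and a real admissible pulse $\Omega_0f(t)$. Put

$$
\rho=\Omega_0/\Delta,\qquad \Lambda=\sqrt{1+\rho^2f^2},\qquad \theta=\tfrac12\arctan(\rho f).
$$

The adiabatic and superadiabatic phases of Ref. [1] are

$$
\phi_{\rm a}=\frac\Delta2\int(\Lambda-1)\,dt,\qquad
\phi_{\rm s}=\frac12\int\Big(\sqrt{\Delta^2\Lambda^2+4\dot\theta^2}-\Delta\Big)dt . \tag{31}
$$

In the adiabatic basis the splitting is $\Delta\Lambda$, and the coupling is $\dot\theta$ after a constant rephasing of the upper state. We factor out the dynamical phase of the lower state and use $\xi=\int_0^t\Lambda\,dt'$ as the time. The Hamiltonian again takes the form (1), with the same $\Delta$, with $W=0$, and with a new coupling $\tilde v$. Since $\theta(\pm\infty)=0$, the amplitude $\tilde a$ of the new problem obeys exactly

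$$
a=e^{i\phi_{\rm a}}\,\tilde a,\qquad \tilde v(\xi)=\frac{d\theta}{d\xi}=\frac{\rho\dot f}{2\Lambda^3}. \tag{32}
$$

We must verify that $\tilde v$ is admissible. Choose $\epsilon\in(0,1]$ so small that, in the region $|\mathrm{Im}\,t|<\epsilon(1+|\mathrm{Re}\,t|)$, the function $f$ is analytic, $\dot f$ decays exponentially, and $\mathrm{Re}\,\Lambda^2\ge\frac14$. The last condition holds at large $|\mathrm{Re}\,t|$ by the decay of $f$, and elsewhere by continuity from the real axis.

For real $t_0$ this region contains the disk $|t-t_0|<\frac\epsilon2(1+|t_0|)$, where $|1/\Lambda|\le2$. The solution of $dt/d\xi=1/\Lambda(t)$ is therefore analytic for $|\xi-\xi(t_0)|<\frac\epsilon4(1+|t_0|)$ and stays in that disk. These local solutions coincide on the real axis, so they define a single analytic function.

Let $\Lambda_{\max}$ be the maximum of $\Lambda$ for real $t$. Since $|\xi(t_0)|\le\Lambda_{\max}|t_0|$, the function $t(\xi)$ is analytic for $|\mathrm{Im}\,\xi|<\frac\epsilon4(1+|\mathrm{Re}\,\xi|/\Lambda_{\max})$. There it satisfies $|\mathrm{Re}\,t|\ge\frac12(|\mathrm{Re}\,\xi|/\Lambda_{\max}-1)$. Hence $\tilde v$ is admissible, with constants that depend only on $f$ and $\rho$.

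Let $\tilde a_N$ be the approximation (20) built from the integrals $\tilde\phi_n$ of $\tilde v$. These are the successive superadiabatic corrections to $\phi_{\rm a}$. Equation (26) gives, for every $\Delta>0$,

$$
\boxed{\;|a-e^{i\phi_{\rm a}}\tilde a_N|\le C\exp[-c\,N^{\tilde\kappa}(1+\Delta)^{1-\tilde\kappa}]\qquad(N\ge\Delta),\;} \tag{33}
$$

where $c,C,\tilde\kappa>0$ depend only on $f$ and $\rho$.

For comparison, Eq. (31) gives $\phi_{\rm s}-\phi_{\rm a}=\int(\tilde v^2/\Delta-\tilde v^4/\Delta^3)\,d\xi+O(\Delta^{-5})$. By Eq. (8), the error of the superadiabatic phase of Ref. [1] at fixed $\rho$ is then

$$
\phi-\phi_{\rm s}=\frac1{\Delta^3}\int\Big(\frac{d\tilde v}{d\xi}\Big)^2d\xi+O(\Delta^{-5}). \tag{34}
$$

Optimal truncation [3,5,6] improves this power law to an exponential with a fixed rate. Equation (33) with $N=\lceil m\Delta\rceil$ and $m\ge1$ gives an error $O[\exp(-c\,m^{\tilde\kappa}\Delta)]$, whose rate can be made *arbitrarily large*. At fixed $\Delta$, the error tends to zero as $N\to\infty$.

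## VI. Effects of additional states and dissipation

Sections III and IV did not restrict the number of states. The three-state systems of Ref. [1] correspond to $\Delta=\Delta_2$ and

$$
v=\frac12\begin{bmatrix}\Omega_{12}\\ \Omega_{13}\end{bmatrix},\qquad
W=\frac12\begin{bmatrix}-i\Gamma_2&\Omega_{23}\\ \Omega_{23}&2(\Delta_3-\Delta_2)-i\Gamma_3\end{bmatrix}. \tag{35}
$$

The ladder has $\Omega_{13}=0$, the V system has $\Omega_{23}=0$, and $\Gamma_2,\Gamma_3\ge0$ are constant loss rates. For Gaussian or sech pulses both systems are admissible. Equations (20)–(26) therefore give their phases and populations to any accuracy, without diagonalizing the Hamiltonian.

No gap condition is involved. The detunings may have opposite signs or vanish. A bounded analytic chirp, such as one proportional to $\tanh t$, can be included in $W$, even if it produces a level crossing.

## VII. Limits of accuracy

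### A. Optimality of the rate

We now show that no other use of $\phi_1,\dots,\phi_N$ can improve the exponents in Eq. (26). Fix $\tau=1$, $R\le\pi$ and $0<\beta<\pi/2$, and let $N\ge\Delta\ge1$. For all sufficiently small $g$ we construct two admissible two-state pulses with *identical* $\phi_1,\dots,\phi_N$, whose phase shifts satisfy

$$
|\phi_+-\phi_-|\ge g^2\exp(-C\,N^\kappa\Delta^{1-\kappa}). \tag{36}
$$

Let $Z(s)$ map the polygon $\mathcal B=\{|\mathrm{Im}\,s|<\pi+|\mathrm{Re}\,s|\tan\beta\}$ onto the unit disk. We take it to be the inverse of the Schwarz–Christoffel map

$$
s=C\int_0^Z(1+w^2)^{1/p}(1-w^2)^{-1-1/p}\,dw .
$$

The function $Z$ is odd and increases on the real axis. Near $Z=1$, $s$ grows as $(1-Z)^{-1/p}$. Therefore $Z(s)\ge\exp(-Cs^{-p})$ for $s\ge1$.

Let $N'$ be the odd one of $N$ and $N+1$, let $m=\lceil4(1+\Delta\tan\beta)\rceil$, and define

$$
Q(s)=e^{-C_1\Delta}\,Z(s)^{N'}\sin(\Delta s)\,\mathrm{sech}^m(s/4). \tag{37}
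$$

This function is even, is real on the real axis, and has a zero of order $N'+1$ at the origin. In $\mathcal B$ we have $|\sin\Delta s|\le e^{\Delta(\pi+|\mathrm{Re}\,s|\tan\beta)}$ and $|\mathrm{sech}(s/4)|\le Ce^{-|\mathrm{Re}\,s|/4}$. A constant $C_1$ depending only on $\beta$ therefore ensures $|Q(s)|\le e^{-|\mathrm{Re}\,s|}$ there.

Next put

$$
h(t)=\frac{Q(t+i\pi/2)+Q(t-i\pi/2)}{2\pi}.
$$

This function is real and even, and $|h|\le e^{-|\mathrm{Re}\,t|}$ in $\frac12\mathcal D$. Its Fourier transform is that of $Q$ multiplied by $\cosh(\pi\omega/2)/\pi$. The transform of $\mathrm{sech}\,t$ is $\pi\,\mathrm{sech}(\pi\omega/2)$, so $\mathrm{sech}*h=Q$. In particular,

$$
\int h\;\mathrm{sech}^{(2j)}\,dt=Q^{(2j)}(0)=0\qquad(2j<N),
$$

where the superscript denotes a derivative.

The two pulses are

$$
v_\pm=\epsilon\,[\mathrm{sech}\pm(h+h_1)],\qquad h_1=\sum_{2j<N}d_j\,\mathrm{sech}^{(2j)}, \tag{38}
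$$

with real $d_j$ to be determined. For an even pulse, Eq. (6) shows that $r_n$ has parity $(-1)^{n-1}$, so all even $\phi_n$ vanish. The odd ones are real and have the form $\phi_{2j+1}=(-1)^j\int vv^{(2j)}dt$ plus terms of even degree at least four in $v$.

After division by $4(-1)^j\epsilon^2$, the conditions $\phi_{2j+1}[v_+]=\phi_{2j+1}[v_-]$ read

$$
\int h_1\,\mathrm{sech}^{(2j)}\,dt+\epsilon^2\,\Pi_j(\epsilon^2,d)=0\qquad(2j<N),
$$

where the $\Pi_j$ are polynomials. At $\epsilon=0$ the Jacobian in $d$ is the Gram matrix of linearly independent functions. The implicit function theorem gives a solution $d_j=O(\epsilon^2)$. For small $\epsilon$, both pulses are then admissible with $g=C\epsilon$, and they share $\phi_1,\dots,\phi_N$ exactly.

The first term of Eq. (11) is $-\int v(x+s)v(x)\,dx$. To order $\epsilon^2$, it differs between the two pulses by $-4\epsilon^2Q(s)$. Equation (10) therefore gives

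$$
\phi_+-\phi_-=4\epsilon^2\int_0^\infty Q(s)\sin(\Delta s)\,ds+O(\epsilon^4). \tag{39}
$$

The integrand is nonnegative. We keep only the interval $[\ell,\ell+\pi]$ with $\ell=(N/\Delta)^\kappa\ge1$, on which $\int\sin^2(\Delta s)\,ds\ge1$. The integral in Eq. (39) is then at least

$$
\exp(-C\Delta\ell-CN\ell^{-p})=\exp(-2CN^\kappa\Delta^{1-\kappa}).
$$

For sufficiently small $\epsilon$ this proves Eq. (36).

Any formula based on $\Delta$ and $\phi_1,\dots,\phi_N$ assigns the same phase to both pulses. It must therefore err by at least half of the bound (36) for one of them. As a uniform bound on the error divided by $g^2$, Eq. (26) is thus optimal for this class of pulses, apart from the constants. The argument uses weak pulses, and it does not exclude faster convergence for a particular shape, as in Eq. (29).

### B. Nonanalytic pulses

Smoothness alone is not enough. Take two identical, smooth, nonoverlapping pulses of finite duration, separated by a delay $t_d$. If each gives the amplitude $a_0$, the pair gives

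$$
a=a_0^2-(1-|a_0|^2)\,e^{-i\Delta t_d}.
$$

This depends on the delay, whereas the AE and superadiabatic integrals do not. For such pulses no summation of these integrals can be exact.

## VIII. Conclusions

For analytic pulses, the integrals produced by adiabatic elimination determine the final phase and population exactly. Equation (20) recovers both with the explicit error bound (23). It applies at any detuning and Rabi frequency, with any number of states and with population loss. Its rate of convergence, Eq. (26), has the optimal dependence on the number of terms and the detuning.

In the adiabatic basis the same construction sums the superadiabatic corrections. It replaces the $\Delta^{-3}$ error of the superadiabatic phase of Ref. [1], and the fixed exponential error of optimal truncation, by an error that tends to zero for every fixed admissible pulse.

The results are analytical, and we have not tested them numerically. The constants in the bounds are not optimized, and strong pulses near resonance may require many terms. Low-order formulas remain the economical choice for moderate accuracy at large detuning. The present expansion is intended for cases in which they fail or a guaranteed error is needed.

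## References

[1] B. T. Torosov and N. V. Vitanov, *Phase shifts in nonresonant coherent excitation*, arXiv:0911.4812.

[2] V. Paulisch, R. Han, H. K. Ng, and B.-G. Englert, arXiv:1209.6568; J. Neuser, M. Janovitch, M. Brunelli, and P. P. Potts, arXiv:2602.21896.

[3] M. V. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).

[4] I. Gjaja and A. Bhattacharjee, Phys. Rev. A **41**, 5650 (1990); A. Bhattacharjee, arXiv:2607.10475.

[5] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[6] A. Joye and C.-E. Pfister, J. Math. Phys. **34**, 454 (1993).

[7] V. Betz and S. Teufel, Ann. Henri Poincaré **6**, 217 (2005).

[8] M. V. Berry and C. J. Howls, Proc. R. Soc. Lond. A **430**, 653 (1990).

[9] T. M. Dunster, D. A. Lutz, and R. Schäfke, Proc. R. Soc. Lond. A **440**, 37 (1993).

[10] G. Nemes, arXiv:2004.13367.

[11] N. Nikolaev, arXiv:2106.10248.

[12] I. Caprini and J. Fischer, arXiv:hep-ph/9811367; O. Costin and G. V. Dunne, arXiv:2108.01145.

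[13] F. Stenger, *Numerical Methods Based on Sinc and Analytic Functions* (Springer, New York, 1993).

[14] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972).

[15] D. Sokolovski, Proc. R. Soc. Lond. A **460**, 1505 (2004).

[16] G. S. Vasilev and N. V. Vitanov, Phys. Rev. A **70**, 053407 (2004).

[17] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).
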